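\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ii}[1]{\llbracket #1\rrbracket}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title[A short proof of transversal fluctuations for the ASEP]{A short proof of the transversal fluctuation theorem for the ASEP and Hall-Littlewood Gibbsian line ensembles}
\author{Claude}
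\date{Autonomous unpublished manuscript}

\begin{abstract}
Corwin and Dimitrov proved that the height function of the ASEP with step initial data is tight under KPZ scaling, and that its subsequential limits are absolutely continuous with respect to a Brownian bridge. We give a short and elementary proof. As in their work, the one-point theorem of Tracy and Widom is taken as an input. A two-site computation shows that the probability of a height profile is, up to an explicit factor, a monotone function of the profile. A counting argument then bounds the law of the increments by a multiple of the law of a Bernoulli random walk, and both conclusions follow from Donsker's theorem. The same argument proves the general theorems of Corwin and Dimitrov on Hall-Littlewood Gibbsian line ensembles.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{S1}

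\subsection{The ASEP}
This paper gives a short proof, as Theorem \ref{TMain}, of the theorem of Corwin and Dimitrov \cite[Theorem 1.1]{CD} on the transversal exponent $2/3$ of the asymmetric simple exclusion process (ASEP). Their general results on line ensembles \cite[Theorems 3.8 and 7.3]{CD} are recovered as Corollary \ref{CGibbs}. Apart from textbook probability, the only result used without proof is the one-point limit theorem of Tracy and Widom \cite{TW}.

\subsubsection{Background and literature}
According to the prediction of Kardar, Parisi and Zhang \cite{KPZ}, a growing interface at time $T$ fluctuates by $T^{1/3}$ over distances of order $T^{2/3}$. For the ASEP with step initial data, the first exponent was established in \cite{TW} and the second in \cite{CD}.

The proof in \cite{CD} has two parts. The first realizes the height function as the top curve of a line ensemble with the Hall-Littlewood Gibbs property. This goes through the matching of Hall-Littlewood processes with the stochastic six vertex (S6V) model \cite{BBW} (see also \cite{BM}), the convergence of that model to the ASEP \cite{Agg}, and a compactness argument for the lower curves. The second part adapts the resampling method of Corwin and Hammond \cite{CH14,CH16}. It uses a weak monotonicity lemma, a strong coupling of random walk bridges with Brownian bridges, and a lower bound on acceptance probabilities. Separate resampling arguments then give tightness and absolute continuity.

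Resampling and strong couplings also underlie later tightness theorems for discrete ensembles, such as \cite{Wu,DW,Ser}. Much more is now known about the ASEP itself. Aggarwal, Corwin and Hegde \cite{ACH} proved convergence to the Airy sheet, which together with \cite{CH14} implies the theorem considered here. One step in their proof is the tightness of the entire Hall-Littlewood line ensemble. Another approach to scaling limits, by comparison with the TASEP and its exact solution \cite{MQR}, is due to Quastel and Sarkar \cite{QS}. These works aim to identify the limit, which we do not attempt.

\subsubsection{Main result}
Fix $t\in(0,1)$ and put $\gamma=1-t$. At time $0$ there is one particle at each site of $\ZZ_{\leq 0}$. Each particle attempts jumps to the right at rate $1$ and to the left at rate $t$, and an attempt succeeds if the neighboring site is empty. Let $\hh_T(x)$ be the number of particles in $[x,\infty)$ at time $T$ for $x \in \ZZ$, and extend $\hh_T$ to $\mathbb{R}$ by linear interpolation.

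A Brownian bridge of variance $\sigma^2$ is the continuous centered Gaussian process on $[0,1]$ with covariance $\sigma^2(\min(\xi,\xi')-\xi\xi')$. As in \cite{CD}, a random $h\in C[-r,r]$ is called absolutely continuous with respect to this bridge if the law of
\begin{equation}\label{EG}
[G(h)](\xi)=h(2r\xi-r)-(1-\xi)h(-r)-\xi h(r),\qquad \xi\in[0,1],
\end{equation}
is absolutely continuous with respect to the law of the bridge.

\begin{theorem}\label{TMain}
Let $r>0$ and $\alpha\in(-1,1)$. Put $p=(1-\alpha)/2$, $\sigma_\alpha=2^{-4/3}(1-\alpha^2)^{2/3}$ and
\begin{equation}\label{Ef}
f_N^{ASEP}(s)=\sigma_\alpha^{-1}N^{-1/3}\Big(p^2N-psN^{2/3}+\tfrac14s^2N^{1/3}-\hh_{N/\gamma}(\alpha N+sN^{2/3})\Big).
\end{equation}
The sequence $f_N^{ASEP}$ is tight in $C[-r,r]$ with the uniform topology. If $f^{ASEP}_\infty$ is a subsequential limit, then $g^{ASEP}_\infty(s)=\sigma_\alpha f^{ASEP}_\infty(s)-s^2/4$ is absolutely continuous with respect to a Brownian bridge of variance $2rp(1-p)$.
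\end{theorem}

In the notation of \cite{CD}, where $\alpha\in(0,1)$, one has $f_3(\alpha)=p^2$, $f_3'(\alpha)=-p$ and $f_3''(\alpha)=1/2$. The proof gives slightly more: the increments of $g^{ASEP}_\infty$ are absolutely continuous with respect to a Brownian \emph{motion}.

\subsection{The Hall-Littlewood weight}

\subsubsection{An inequality for one curve}
The Gibbs property of \cite{CD} is expressed through a weight $W(\ell,g)\in[0,1]$, which is a deformation of the indicator that the path $\ell$ lies above the path $g$. We observe that
\begin{equation}\label{ESuper}
W(\ell',g)\geq W(\ell',\ell)\,W(\ell,g).
\end{equation}
Hence, whenever the law of a path $L$ is a non-negative combination of the functions $W(\cdot,g)$,
\begin{equation}\label{EMon}
\PP(L=\ell')\geq W(\ell',\ell)\,\PP(L=\ell).
\end{equation}
This inequality involves no second curve, and it replaces the Gibbs property throughout the paper. For the ASEP, encoded as a path $L_T$, it follows from the identity
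\begin{equation}\label{EId}
\PP(L_T=\ell)=e^{-\gamma T}\,\EE\big[W(\ell,L_T)\big],
\end{equation}
which we check directly from the generator.

To use (\ref{EMon}), we cut an interval into three blocks. We add up-steps at random in the left block and remove up-steps at random in the right block, until there is room to replace the given middle piece by a typical one lying well above it. The price is a ratio of binomial probabilities. This gives a pointwise bound on the density of the middle piece with respect to a Bernoulli walk (Lemma \ref{LDens}). That one bound controls the maximum of the curve, its tightness and the null sets of its limits. In particular, the proof needs no symmetric functions, S6V limit, lower curves, acceptance probabilities or strong coupling.

\subsubsection{Connection to earlier arguments}
The coupling by randomly flipped steps, and the constant $\prod_{i\geq1}(1-t^i)$ that it produces, come from the proof of \cite[Lemma 4.1]{CD}. Raising a curve with the help of two side intervals goes back to \cite{CH14,CH16}. The description of a density as the cost of lifting a given shape appears, in a much sharper form, in Dauvergne's work on the Airy line ensemble \cite{Dau}.

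The duality behind (\ref{EId}) is also known. After a particle-hole exchange, $W$ is a specialization of the $q$-Krawtchouk self-duality function of Carinci, Franceschini and Groenevelt \cite[Theorem 3.2]{CFG}; see \cite{FKZ} for vertex models and \cite[Section 3.3]{BD} for a closely related local computation. At $t=0$ it is the skew time reversibility of the TASEP, cf.\ \cite{MQR}. We include its short proof. The contribution of this paper is the passage from this duality to (\ref{EId}) and (\ref{EMon}), and the deduction of the theorem from (\ref{EMon}) and one-point tightness alone.

\subsubsection*{Outline}
Section \ref{S2} describes the ASEP as a chain on paths and recalls its one-point limit. Section \ref{S3} states the general result, Theorem \ref{TGen}, deduces Theorem \ref{TMain} from it and proves (\ref{EId}). Section \ref{S4} contains the density bound, and Section \ref{S5} proves Theorem \ref{TGen}. Section \ref{S6} is an appendix on the S6V model and is not used elsewhere.

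\section{The asymmetric simple exclusion process}\label{S2}

\subsection{A Markov chain on paths}\label{S2.1}
Write $\ii{a,b}=[a,b]\cap\ZZ$. An \emph{up-right path} is an integer valued function on an interval of $\ZZ$ whose steps $\ell(x)-\ell(x-1)$ lie in $\{0,1\}$. We extend it by linear interpolation, so it is $1$-Lipschitz. It has a \emph{peak} at $x$ if the steps before and after $x$ are $1,0$, and a \emph{valley} at $x$ if they are $0,1$. Peaks and valleys are called \emph{corners}.

Let $\ell_0(x)=\min(x,0)$, and let $\YY$ be the countable set of up-right paths on $\ZZ$ that agree with $\ell_0$ outside a finite set. Every $\ell\in\YY$ satisfies $\ell\leq\ell_0$, has finitely many corners, and has exactly one more peak than it has valleys.

Put $L_T(x)=-\hh_T(x+1)$, so that the up-steps of $L_T$ are the particles. Then $L_T$ is a Markov chain on $\YY$ started from $\ell_0$. Its generator is $\cL=\sum_x\cL_x$, where $\cL_x$ changes only the value at $x$: it turns a peak into a valley at rate $1$ and a valley into a peak at rate $t$. Let $\cL^*=\sum_x\cL^*_x$ be the generator with these two rates exchanged. In both chains the last up-step moves right, and the first flat step moves left, at rate at most $1$. Thus only finitely many states are visited in a finite time, and neither chain explodes.

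\subsection{One-point convergence}
The following is \cite[Theorem 3]{TW}, after reflecting space and changing the unit of time.

\begin{theorem}[Tracy and Widom]\label{TTW}
Let $x_m$ be the position at time $N/\gamma$ of the $m$-th particle from the right, and put $\theta=m/N$. For every $y\in\mathbb{R}$,
$$\lim_{N\to\infty}\PP\left(\frac{(1-2\sqrt\theta)N-x_m}{\theta^{-1/6}(1-\sqrt\theta)^{2/3}N^{1/3}}\leq y\right)=F_{GUE}(y),$$
uniformly for $\theta$ in compact subsets of $(0,1)$. Here $F_{GUE}$ is the GUE Tracy-Widom distribution function, which is continuous.
\end{theorem}

\begin{corollary}\label{COne}
For each $s\in\mathbb{R}$ the sequence of random variables $f_N^{ASEP}(s)$ is tight.
\end{corollary}
\begin{proof}
Put $x=\alpha N+sN^{2/3}$. The centering in (\ref{Ef}) equals $H=(N-x)^2/(4N)$. Fix $y$ and let $m=\lceil H-y\sigma_\alpha N^{1/3}\rceil$. Then $\sqrt\theta\to p$, and
$$(1-2\sqrt\theta)N=x+(y\sigma_\alpha/p+o(1))N^{1/3},\qquad \theta^{-1/6}(1-\sqrt\theta)^{2/3}\to\sigma_\alpha/p.$$
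Hence $\PP(\hh_{N/\gamma}(\lfloor x\rfloor)\geq m)=\PP(x_m\geq\lfloor x\rfloor)\to F_{GUE}(y)$. Since $\hh_{N/\gamma}$ is $1$-Lipschitz, $f_N^{ASEP}(s)$ converges in distribution.
\end{proof}

\section{Definitions, notations and main results}\label{S3}

\subsection{The Hall-Littlewood weight and $t$-monotone paths}
Let $\ell,g$ be up-right paths on the same finite interval, or two elements of $\YY$, and put $\Delta=\ell-g$. The weight of \cite{CD} is
\begin{equation}\label{EW}
W(\ell,g)={\bf 1}\{\Delta\geq0\mbox{ everywhere}\}\prod_{x:\ \Delta(x)=\Delta(x-1)-1}\big(1-t^{\Delta(x-1)}\big).
\end{equation}

\begin{lemma}\label{LSuper}
Inequality (\ref{ESuper}) holds for all $\ell',\ell,g$.
\end{lemma}
\begin{proof}
We may assume $\ell'\geq\ell\geq g$, as otherwise the right side is $0$. If $\ell'-g$ decreases from $k$ to $k-1$ at some step, then one of $\ell'-\ell$ and $\ell-g$ decreases at the same step, from a value $j\leq k$. So each factor $1-t^k$ on the left is matched by a factor $1-t^j\leq1-t^k$ on the right. All other factors on the right are at most $1$.
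\end{proof}

\begin{definition}\label{DMon}
A random up-right path $L$ on $\ii{a,b}$ is \emph{$t$-monotone} if (\ref{EMon}) holds for all up-right paths $\ell,\ell'$ with $\ell(a)=\ell'(a)$ and $\ell(b)=\ell'(b)$.
\end{definition}

This property is invariant under integer translations of either coordinate. It passes from $L$ to $L-L(a)$, by summing (\ref{EMon}) over common vertical shifts of $\ell$ and $\ell'$. It also passes to subintervals, by summing over common continuations of $\ell$ and $\ell'$, which add no factors to $W(\ell',\ell)$.

The general result is the following. Its proof is given in Section \ref{S5}.

\begin{theorem}\label{TGen}
Fix $t,p\in(0,1)$ and $r>0$, and let $\lambda_N\to\infty$. Let $L^N$ be a $t$-monotone path on an interval containing $[-(r+1)\lambda_N,(r+1)\lambda_N]$, and suppose that
$$f_N(s)=\lambda_N^{-1/2}\big(L^N(s\lambda_N)-ps\lambda_N\big)$$
is a tight sequence for each $s\in[-r-1,r+1]$. Then $f_N$ is tight in $C[-r,r]$.

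Let $B$ be a Brownian motion on $[-r,r]$ with $B(-r)=0$ and variance $p(1-p)$ per unit time. For any subsequential limit $f_\infty$, the law of $f_\infty-f_\infty(-r)$ is absolutely continuous with respect to that of $B$. In particular, $f_\infty$ is absolutely continuous with respect to a Brownian bridge of variance $2rp(1-p)$.
\end{theorem}

\subsection{Applications}
A pair of random up-right paths $L_1\geq L_2$ on $\ii{a,b}$ has the \emph{Hall-Littlewood Gibbs property} if, given $L_2$, $L_1(a)$ and $L_1(b)$, the conditional probability of $\{L_1=\ell\}$ is proportional to $W(\ell,L_2)$ on the set of paths with these endpoints. With $\lambda_N$ a positive power of $N$, the next statement gives \cite[Theorems 3.8 and 7.3]{CD}.

\begin{corollary}\label{CGibbs}
The top curve of a pair with the Hall-Littlewood Gibbs property is $t$-monotone. Consequently, Theorem \ref{TGen} applies when each $L^N$ is such a curve.
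\end{corollary}
\begin{proof}
By Lemma \ref{LSuper} with $g=L_2$, the conditional law satisfies (\ref{EMon}) for any two paths with the same endpoints. Now take expectations.
\end{proof}

For the ASEP we use the following identity, whose proof is deferred to Section \ref{S3.3}.

\begin{proposition}\label{PId}
For all $T\geq0$ and $\ell\in\YY$ we have $\PP(L_T=\ell)=e^{-\gamma T}\EE[W(\ell,L_T)]$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{TMain}]
Put $g=L_T$ in (\ref{ESuper}) and take expectations. By Proposition \ref{PId}, $L_T$ satisfies (\ref{EMon}) for all $\ell,\ell'\in\YY$. Summing over common continuations shows that its restriction to any finite interval is $t$-monotone. Take $\lambda_N=N^{2/3}$ and
$$L^N(x)=L_{N/\gamma}(\lfloor\alpha N\rfloor+x)+\lfloor p^2N\rfloor,\qquad |x|\leq\lceil(r+1)\lambda_N\rceil.$$
The corresponding function $f_N$ satisfies $|f_N(s)-\sigma_\alpha f_N^{ASEP}(s)+s^2/4|\leq2N^{-1/3}$ on $[-r-1,r+1]$. By Corollary \ref{COne} the hypotheses of Theorem \ref{TGen} hold, and both assertions follow.
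\end{proof}

\subsection{Proof of Proposition \ref{PId}}\label{S3.3}
On a function of $(\ell,g) \in \YY^2$, we let $\cL$ act on $g$ and $\cL^*$ act on $\ell$.

\step{1} We claim that for every $x$,
\begin{equation}\label{EDual}
\cL_xW=\cL_x^*W.
\end{equation}
Both operators change only $\Delta(x)$, so we may assume $\Delta\geq0$ at all other integers.

Suppose that one of the two paths has no corner at $x$. Flipping a corner of the other path at $x$ then exchanges a zero step of $\Delta$ with an adjacent nonzero step. This leaves $W$ unchanged, so both sides vanish.

Suppose that both paths have a corner at $x$. Then $\Delta(x-1)=\Delta(x+1)=k\geq0$. Omitting the common factors from steps not adjacent to $x$, we have the following values.
$$
\begin{array}{cc|c|c|c}
\ell&g&W&\cL_xW&\cL_x^*W\\ \hline
\mbox{peak}&\mbox{peak}&1&1\cdot(-t^{k+1})&t\cdot(-t^k)\\
\mbox{peak}&\mbox{valley}&1-t^{k+1}&t\cdot t^{k+1}&t\cdot t^{k+1}\\
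\mbox{valley}&\mbox{peak}&1-t^k&1\cdot t^k&1\cdot t^k\\
\mbox{valley}&\mbox{valley}&1&t\cdot(-t^k)&1\cdot(-t^{k+1})
\end{array}
$$
The third row is also correct for $k=0$, when $\Delta(x)=-1$ and $W=0$. The last two columns agree, which proves (\ref{EDual}).

\step{2} The function $\delta(\ell,g)={\bf 1}\{\ell=g\}$ satisfies
\begin{equation}\label{EDelta}
\cL\delta=\cL^*\delta-\gamma\delta.
\end{equation}
For $\ell\neq g$ this says that the rate from $g$ to $\ell$ under $\cL$ is the rate from $\ell$ to $g$ under $\cL^*$. If $\ell=g$ has $j$ valleys, then it has $j+1$ peaks, and (\ref{EDelta}) reads $-(j+1)-tj=-t(j+1)-j-\gamma$.

\step{3} Put $u_T(\ell)=\EE[W(\ell,L_T)]-e^{\gamma T}\EE[\delta(\ell,L_T)]$. Since $\ell_0$ is the highest path in $\YY$, we have $W(\ell,\ell_0)=\delta(\ell,\ell_0)$, and so $u_0=0$.

For fixed $\ell$, the functions $W(\ell,\cdot)$ and $\delta(\ell,\cdot)$ are bounded. So are their images under $\cL$, by (\ref{EDual}) and (\ref{EDelta}), because $\ell$ has finitely many corners. Dynkin's formula therefore applies, and with the same two identities it gives $\partial_Tu_T=\cL^*u_T$.

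Let $L^*$ be the chain with generator $\cL^*$ started from $\ell$. As it does not explode, $u_{T-s}(L^*_s)$ is a local martingale for $s\in[0,T]$. It is bounded by $e^{\gamma T}$ in absolute value, so $u_T(\ell)=\EE[u_0(L^*_T)]=0$. \qed

\section{The basic lemma}\label{S4}
Fix $p\in(0,1)$ and put $v=p(1-p)$. Let $\Omega_n$ be the set of up-right paths on $\ii{0,n}$ that start from $0$. For $\omega\in\Omega_n$ define
$$\QQ(\omega)=p^{\omega(n)}(1-p)^{n-\omega(n)},\qquad \rho(\omega)=\max_{0\leq x\leq n}|\omega(x)-px|.$$
Thus $\QQ$ is the law of the Bernoulli walk. The maximal form of Hoeffding's inequality \cite{Hoe} states that
\begin{equation}\label{EHoe}
\QQ(\rho\geq y\sqrt n)\leq2e^{-2y^2}\qquad\mbox{for }y>0.
\end{equation}

\begin{lemma}\label{LDens}
Let $m,n\geq1$, $A>0$, and let $L$ be a $t$-monotone path on $\ii{-m,n+m}$. Let $X\in\Omega_n$ be the restriction of $L-L(0)$ to $\ii{0,n}$, and put
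$$I=L(0)-L(-m),\qquad J=L(n+m)-L(n),\qquad E=\{|I-pm|\leq A,\ |J-pm|\leq A\}.$$
If $\omega\in\Omega_n$ and $u:=A+2\rho(\omega)+4\sqrt n\leq vm/2$, then
\begin{equation}\label{EDens}
\PP(\{X=\omega\}\cap E)\leq C(t)\exp\left(\frac{4u^2}{vm}\right)\QQ(\omega),
\end{equation}
where $C(t)$ depends only on $t$.
\end{lemma}

\begin{proof}
We may assume $L(-m)=0$. Write $\mu(\ell)=\PP(L=\ell)$ and $\pi(i,\omega,j)=\PP(I=i,X=\omega,J=j)$.

\step{1} We choose a path to replace $\omega$. By (\ref{EHoe}) we have $\QQ(\rho\leq\sqrt n)>1/2$. Since the law of $X$ has total mass $1$, some $\omega'\in\Omega_n$ satisfies
\begin{equation}\label{ETyp}
\rho(\omega')\leq\sqrt n\qquad\mbox{and}\qquad\PP(X=\omega')\leq2\,\QQ(\omega').
\end{equation}
Put $k=\lceil\rho(\omega)+2\sqrt n\rceil$ and $k'=k+\omega'(n)-\omega(n)$. As $|\omega'-\omega|\leq\rho(\omega)+\sqrt n$, we have
\begin{equation}\label{EGap}
\sqrt n\leq k+\omega'(x)-\omega(x)\leq u-A\qquad\mbox{for }x\in\ii{0,n}.
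\end{equation}
In particular $0\leq k,k'\leq u-A$. Fix integers $i,j$ within distance $A$ of $pm$, and set $i'=i+k$ and $j'=j-k'$. All four integers lie in $[pm-u,pm+u]\subset[0,m]$.

\step{2} We construct two random paths $\ell,\ell'$ that start from $0$ at $-m$. Put the first $m$ steps in a uniformly random order. The first $i$ of them in this order are up-steps of $\ell$, the first $i'$ are up-steps of $\ell'$, and the remaining steps of each path in this block are flat. Do the same, independently, for the last $m$ steps, with $j$ and $j'$. On $\ii{0,n}$ let $\ell$ take the steps of $\omega$ and $\ell'$ those of $\omega'$. Both paths end at the height
$$z=i+\omega(n)+j=i'+\omega'(n)+j'.$$

The difference $\ell'-\ell$ rises monotonically from $0$ to $k$ on the left block. By (\ref{EGap}) it is at least $\sqrt n$ on the middle block. It falls monotonically from $k'$ to $0$ on the right block. Hence
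$$W(\ell',\ell)\geq c:=\inf_{d\geq1}\big(1-t^{\sqrt d}\big)^d\cdot\prod_{d\geq1}(1-t^d)>0,$$
and $t$-monotonicity gives $c\,\mu(\ell)\leq\mu(\ell')$.

The path $\ell$ is uniform among the $\binom mi\binom mj$ paths with data $(i,\omega,j)$, so the mean of $\mu(\ell)$ is $\pi(i,\omega,j)$ divided by this number. The same holds for $\ell'$ with data $(i',\omega',j')$. Taking means and dividing by $p^z(1-p)^{2m+n-z}$ yields
\begin{equation}\label{ELift}
c\cdot\frac{\pi(i,\omega,j)}{\beta(i)\,\QQ(\omega)\,\beta(j)}\leq\frac{\pi(i',\omega',j')}{\beta(i')\,\QQ(\omega')\,\beta(j')},\qquad\mbox{where }\beta(d)=\binom mdp^d(1-p)^{m-d}.
\end{equation}

\step{3} We compare the binomial probabilities. If $d$ and $d+1$ lie in $[pm-u,pm+u]$, then in
$$\frac{\beta(d+1)}{\beta(d)}=\frac{vm+p(pm-d)}{vm+(1-p)(d+1-pm)}$$
the numerator and denominator are at least $vm/2$ and differ by at most $u$. So this ratio and its inverse are at most $e^{2u/(vm)}$. Since $k+k'\leq2u$, we get $\beta(i)\beta(j)\leq e^{4u^2/(vm)}\beta(i')\beta(j')$.

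Insert this in (\ref{ELift}) and sum over $i$ and $j$. The map $(i,j)\mapsto(i',j')$ is a fixed translation, hence injective, and so
$$\frac{\PP(\{X=\omega\}\cap E)}{\QQ(\omega)}\leq c^{-1}e^{4u^2/(vm)}\,\frac{\PP(X=\omega')}{\QQ(\omega')}.$$
By (\ref{ETyp}) this proves the lemma with $C(t)=2/c$.
\end{proof}

\section{Proof of Theorem \ref{TGen}}\label{S5}
We use Lemma \ref{LDens} twice: on short intervals to bound the maximum of $|f_N|$, and then on $[-r,r]$ to compare $f_N$ with a random walk.

Write $\lambda=\lambda_N$. Given $-r\leq a<b\leq r$, we apply the lemma to $L^N(\lfloor a\lambda\rfloor+\cdot)$ with
$$n=\lceil b\lambda\rceil-\lfloor a\lambda\rfloor,\qquad m=\lfloor\lambda\rfloor-1,\qquad A=M\sqrt m.$$
The three blocks lie in the domain of $L^N$, and $n/m\to b-a$. The endpoints of the blocks are within distance $2$ of $s\lambda$ for $s=a-1,a,b,b+1$. By one-point tightness at these four values, for each $\epsilon>0$ we can choose $M$ so that $\PP(E^c)\leq\epsilon$ for all large $N$.

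\step{1} We show that $\sup_{[-r,r]}|f_N|$ is tight. Suppose first that $b-a\leq v/40$. Fix $\epsilon$ and choose $M$ as above. Since $\rho(\omega)\leq n$, for large $N$ the condition $u\leq vm/2$ holds for every $\omega\in\Omega_n$. For large $N$ we also have $32n\leq vm$, and therefore
$$\frac{4u^2}{vm}\leq\frac{32\rho(\omega)^2}{vm}+\frac{8(M\sqrt m+4\sqrt n)^2}{vm}\leq\frac{\rho(\omega)^2}{n}+\frac{8(M+4)^2}{v}.$$
Sum (\ref{EDens}) over $\omega$, grouping the paths by $y=\lfloor\rho(\omega)/\sqrt n\rfloor$, and use (\ref{EHoe}). For all large $N$ and all integers $K\geq1$ we obtain
$$\PP\big(\rho(X)\geq K\sqrt n\big)\leq\epsilon+2C(t)e^{8(M+4)^2/v}\sum_{y\geq K}e^{(y+1)^2-2y^2}.$$
The series converges, so $\rho(X)/\sqrt n$ is tight. As $\sup_{[a,b]}|f_N|\leq|f_N(a)|+2\lambda^{-1/2}\rho(X)$, this supremum is tight too. The claim follows by covering $[-r,r]$ with finitely many such intervals.

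\step{2} Now take $[a,b]=[-r,r]$. Then $\rho(X)\leq2\lambda^{1/2}\sup_{[-r,r]}|f_N|+2$. By Step 1, for each $\epsilon>0$ we can choose $M$ so that $E\cap\{\rho(X)\leq M\sqrt m\}$ has probability at least $1-\epsilon$ for all large $N$. Uniformly over paths with $\rho(\omega)\leq M\sqrt m$ we have $u=O(\sqrt m)$. For large $N$, Lemma \ref{LDens} thus applies to all these paths, with a bounded exponential factor. Hence there is a constant $C_\epsilon$ such that, for all large $N$,
$$\PP(X\in S)\leq\epsilon+C_\epsilon\,\QQ(S)\qquad\mbox{for all }S\subset\Omega_n.$$

The curve $f_N-f_N(-r)$ on $[-r,r]$ is a deterministic rescaling of $X$. Let $B_N$ be the same rescaling of a walk with law $\QQ$. Then for all large $N$,
\begin{equation}\label{EDom}
\PP\big(f_N-f_N(-r)\in S\big)\leq\epsilon+C_\epsilon\,\PP(B_N\in S)\qquad\mbox{for all Borel }S\subset C[-r,r].
\end{equation}

\step{3} By Donsker's theorem \cite{Bil}, $B_N$ converges weakly to $B$ in $C[-r,r]$. In particular, there is a compact set whose complement $S$ satisfies $\PP(B_N\in S)\leq\epsilon/C_\epsilon$ for all $N$. Then (\ref{EDom}) shows that $f_N-f_N(-r)$ is tight, since finitely many values of $N$ do not affect tightness. As $f_N(-r)$ is tight, so is $f_N$.

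Let $f_\infty$ be a subsequential limit and let $\phi:C[-r,r]\to[0,1]$ be continuous. Apply (\ref{EDom}) to $S=\{\phi>y\}$, integrate over $y\in[0,1]$ and pass to the limit. This gives
$$\EE\big[\phi(f_\infty-f_\infty(-r))\big]\leq\epsilon+C_\epsilon\,\EE[\phi(B)].$$
Let $F$ be a closed set with $\PP(B\in F)=0$. Letting $\phi$ decrease to ${\bf 1}_F$, and then $\epsilon\to0$, we find $\PP(f_\infty-f_\infty(-r)\in F)=0$. By inner regularity, the same holds for every Borel set $F$ with $\PP(B\in F)=0$.

Finally, the map $G$ in (\ref{EG}) satisfies $G(f_\infty)=G(f_\infty-f_\infty(-r))$, and $G(B)$ is a Brownian bridge of variance $2rv$. This gives the last assertion. \qed

\section{Appendix: The stochastic six vertex model}\label{S6}
The computation (\ref{EDual}) also applies to the S6V model. Consider a grid with $M$ columns and $N$ rows. One arrow enters each row from the left, and none enters from below. A vertex has as many outgoing arrows (up or right) as incoming ones, with at most one on each edge. A single incoming arrow goes straight with probability $b\in(0,1)$ if it comes from the left, and with probability $tb$ if it comes from below; otherwise it turns.

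Let $L\in\Omega_{M+N}$ have as its steps the occupation numbers of the outgoing boundary edges, read along the top from left to right and then down the right side. For $x\leq M$ we have $L(x)=N-h(x+1,N)$, where $h$ is the height function of \cite{CD}.

\begin{proposition}\label{PSV}
Put $\zeta=(1-b)/(1-tb)$. For every $\ell\in\Omega_{M+N}$ with $\ell(M+N)=N$,
$$\PP(L=\ell)=\zeta^{\ell(M)}\,\EE[W(\ell,L)].$$
Consequently, the restriction of $L$ to $\ii{0,M}$ is $t$-monotone.
\end{proposition}
\begin{proof}
Sample the vertices one at a time, and record the occupation numbers of the edges along the boundary of the unsampled region. This produces $L$ from the highest path $\ell_{top}(x)=\min(x,N)$ by a fixed sequence of $MN$ transition matrices of the form $\mathrm{Id}+b\cL_x$. Let $L^*$ be obtained from $\ell$ by applying the matrices $\mathrm{Id}+b\cL^*_x$ in the reverse order. By (\ref{EDual}),
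$$\EE[W(\ell,L)]=\EE[W(L^*,\ell_{top})]=\PP(L^*=\ell_{top}).$$

Compare a history of the first chain from $\ell_{top}$ to $\ell$ with the reversed history of the second. Flips have the same probability in both. A peak that is not flipped has probability $1-b$ in the first and $1-tb$ in the second, and for a valley the two are exchanged. These events are the upward and rightward turns of single arrows. Counting vertical arrows in each column shows that upward turns outnumber rightward turns by $\ell(M)$. Hence $\PP(L=\ell)=\zeta^{\ell(M)}\PP(L^*=\ell_{top})$, which proves the identity.

By Lemma \ref{LSuper}, (\ref{EMon}) now holds for any two paths ending at $N$ with $\ell(M)=\ell'(M)$. Summing over common continuations gives the last assertion.
\end{proof}

Thus Theorem \ref{TGen} also reduces the S6V statements in \cite[Corollaries 3.11 and 7.4]{CD} to one-point tightness. We do not reprove that input, which is available from \cite{BCG} in the form given in \cite[Section 2]{CD}.

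\end{document}
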